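\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf Hermitian bases in quasi-quadratic time and Weierstrass semigroups
at all levels of an optimal tame tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Noseda, Oliveira and Quoos gave an algorithm for Hermitian bases of the one point
Riemann-Roch spaces on the tower $x_{j+1}^2=(x_j^2+1)/2x_j$, and tabulated the
Weierstrass semigroups up to level eight. Put $n=2^j$. Outside a set of
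$O(n\log^2n)$ characteristics, we compute the bases at level $j$ in time
$\Ot(n^2)$, which is quasi-linear in the output, and we determine the semigroup
from three explicit families of binary theta series. In every odd characteristic
the time is $\Ot(n^{2.272})$. At level ten the semigroup depends on the
characteristic.
\end{abstract}

\noindent
MSC2020 Subject Classification Numbers: 14H55, 14G50, 14Q05, 11F11, 94B27.

\section{Introduction}

Writing down an asymptotically good algebraic geometric code requires a basis of a
Riemann-Roch space at an arbitrary level of a tower. The general method of
\cite{Hess} finds one in polynomial time. More is known for the wild
Garcia-Stichtenoth tower: its Weierstrass semigroups \cite{PST}, a quasi-cubic
construction of generator matrices \cite{Shum}, and quasi-linear encoding after
polynomial preprocessing \cite{Li}. Here we treat the optimal tame tower of
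\cite{GSR}.

Let $p$ be an odd prime and $K=\mathbb{F}_{p^2}$. The tower consists of the fields
$T_j=K(x_0,\dots,x_j)$, where:
$$x_{k+1}^2=\frac{x_k^2+1}{2x_k}.$$
Write $n=2^j$, let $P=P_\infty^j$ be the pole of $x_0$ in $T_j$, and let $H^j$ be
its Weierstrass semigroup. A basis of $L(sP)$ is \emph{Hermitian} if no two of its
elements have the same pole order. Noseda, Oliveira and Quoos
\cite[Theorem 3.1]{NOQ} construct integers $c_m$ and functions $w_m$ such that, for
every $s$, the family:
\begin{equation}\label{basis}
x_0^lw_m\qquad\quad 0\leq m<n\qquad
0\leq l\leq{\textstyle\left\lfloor\frac{s-m}{n}\right\rfloor}-c_m
\end{equation}
is a Hermitian basis of $L(sP)$. They state no running time, and a direct count of
their elimination steps gives a bound no better than cubic in $n$. They list $H^j$
for $j\leq8$ by machine computation.

Our results involve an integer $e_j(p)\geq0$, the \emph{defect}. It is the amount by
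which $\dim L(2nP)$ exceeds its value in characteristic zero. We find that value in
closed form, and show that $e_j(p)=0$ for all but $O(nj^2)$ primes.

The main result, Theorem \ref{ThMain}, constructs (\ref{basis}) in time $\Ot(n^2)$
when the defect is zero. Generator matrices of the one point codes of dimension at
least $n$ are then obtained in time quasi-linear in their size. Whatever the defect,
the time is $\Ot(n^{3-1/(\omega-1)})$, where $\omega\in(2,3]$ is an admissible
exponent for matrix multiplication. This exponent is smaller than $\omega$, and it
can be taken below $2.272$ by \cite{ADW}. Theorem \ref{ThSemigroup} describes $H^j$
at every level, exactly when the defect is zero and up to $2e_j(p)$ elements in
general. Section \ref{SecTen} shows that no description independent of $p$ exists.

The exceptional primes depend on $j$. We have no useful bound on $e_j(p)$ for fixed
$p$ and $j\to\infty$, so in that regime the quadratic bound remains conditional. The
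defect counts modular forms of weight one modulo $p$ that do not lift; such forms
exist at other levels \cite{Buz}, \cite{Sch}.

The tower is Elkies' modular tower $X_0(16n)$ \cite{Elk}, and we use this twice.
First, $L(2nP)$ is a space of forms of weight one, which Galois representations allow
us to list. Second, the normal closure of $T_j$ over the \emph{middle} variable
$x_{\lfloor j/2\rfloor}$ has degree only $O(n^{3/2})$, and the linear algebra can be
done in its group algebra. Group algebras of abelian covers were used for
Riemann-Roch spaces in \cite{CG}. The black box techniques, and the exponent
$3-1/(\omega-1)$, come from \cite{KS} and \cite{EGGSV}.

\section{Preliminaries}

Time is counted in bit operations, and $\Ot$ hides powers of $\log n$ and $\log p$.
A linear map is \emph{fast} if we have a linear straight-line program of length
$\Ot(n)$ for it. The transpose of a fast map is fast \cite[Theorem 13.20]{BCS}.
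``With high probability'' means with probability $1-O(n^{-3})$.

Let the constant field $F$ be $K$ or $\C$. We use the following facts from
\cite[Section 2]{NOQ}. Their proofs rest on Kummer theory and hold over $\C$ as well.
The degree of $T_j/T_0$ is $n$, the place $P$ is totally ramified, and
$v_P(x_k)=-2^{j-k}$. The genus is:
$$g_j=2n+1-2^{\lfloor(j+1)/2\rfloor}-2^{\lceil(j+1)/2\rceil}<2n.$$
In $T_r$ the function $1+x_r$ has a single zero $P^r_{-1}$, of order $2^r$, and
$x_0,\dots,x_{r-1}$ take the value $1$ there.

By \cite{GSR} there is a nonempty set $\Omega\subset K^\times$ such that, for
$\alpha\in\Omega$, the equation $y^2=(\alpha^2+1)/2\alpha$ has two distinct roots,
both in $\Omega$. The places over $\Omega$ are the evaluation points of the codes.

\medskip

Define $a_0=x_0^2$, $b_0=1$, $a_{k+1}=a_k+b_k$ and $b_{k+1}=2x_kb_k$. By induction:
\begin{equation}\label{agm}
a_k=x_k^2b_k,\qquad b_{k+1}^2=4a_kb_k.
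\end{equation}
Hence $b_1,\dots,b_{j+1}$ are integral over $F[a_0]$, and belong to
$R:=\bigcup_sL(sP)$. The pole order of $a_0$ is $2n$, and that of $b_k$ is
$2n-2^{j+1-k}$. With $T_{-1}:=F(a_0)$ we have $T_k=T_{k-1}(b_{k+1})$ and
$b_{k+1}^2\in T_{k-1}$.

For $S\subseteq\{1,\dots,j+1\}$ put $b_S=\prod_{k\in S}b_k$. The monomials
$a_0^lb_S$ with $l\in\Z$ have every integer as a pole order exactly once. Let
$\cl{O}$ be the span of those with $l\geq0$. Let $J=b_1\cdots b_{j+1}$, which has
pole order $2nj+1$. We shall store $f\in R$ as the coefficient vector of $Jf$, as the
next lemma permits.

\begin{lemma}\label{LemSystem}
We have $JR\subseteq\cl{O}$. For $j\geq1$ and $0\leq s\leq6nj$ there is an integer
matrix $\m{A}_s$, independent of $F$, whose kernel over $F$ is $J\cdot L(sP)$. It has
$O(nj)$ rows and columns and entries bounded by $2^{O(j^2)}$, and it is fast.
\end{lemma}

\begin{proof}
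Let $-1\leq r\leq j$. Write $g\in T_j$ as $\sum g_Sb_S$, with $g_S\in T_r$ and
$S\subseteq\{r+2,\dots,j+1\}$. If $S'\neq S$, then $b_{S'}/b_S$ has trace zero, as one
sees at the largest index where $S$ and $S'$ differ. Therefore:
\begin{equation}\label{trace}
2^{j-r}g_S=\mathrm{Tr}_{T_j/T_r}(g/b_S).
\end{equation}
Taking $r=-1$ and $g=Jf$ proves the first claim.

The columns of $\m{A}_s$ are indexed by the monomials of $\cl{O}$ of pole order at most
$s+2nj+1$. The rows must express that $v_Q(g)\geq v_Q(J)$ at every zero $Q$ of $J$.
Given $Q$, let $k\leq j$ be least with $b_{k+1}(Q)=0$. Then $a_k(Q)=0$. Now
$a_1=a_0+1$, and $a_k=b_{k-2}(1+x_{k-2})^2$ for $k\geq2$. So $Q$ lies over a place
$Q_k$ of $T_r$, where $r=\max(k-2,-1)$: the places $Q_0$ and $Q_1$ are given by $a_0=0$
and $a_0=-1$, and $Q_k=P^{k-2}_{-1}$ for $k\geq2$.

Let $v$ be any extension of $v_{Q_k}$ to $T_j$. Then $b_0,\dots,b_k$ are units, and
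$v(a_k)=\lambda_k:=\max(1,2^{k-1})$. By (\ref{agm}) and induction, $v(a_i)=0$ and
$v(b_i)=2^{k-i}\lambda_k$ for $i>k$. These values do not depend on the extension. By
(\ref{trace}), the inequality $v(g)\geq v(J)$ holds for all extensions if and only if:
\begin{equation}\label{cond}
v_{Q_k}(g_S)\geq\sum_{k<i\leq j+1,\ i\notin S}2^{k-i}\lambda_k\qquad\mbox{for all }S.
\end{equation}
The right side is less than $\lambda_k$, so each $k$ gives at most
$2^{j-r}\lambda_k=2n$ linear conditions. For $k=0,1$ they involve only the values
$g_S(0)$ and $g_S(-1)$.

Let $k\geq2$. Put $\vartheta(t)=\sum_{a\in\Z}t^{a^2}$, $A_i=2^i\vartheta(t^{2^i})^2$ and
$B_i=2^i\vartheta(-t^{2^i})^2$. Gauss' identities say that $A_{i+1}=A_i+B_i$ and
$B_{i+1}^2=4A_iB_i$. Hence:
$$a_0\mapsto A_0/B_0=1+8t+\cdots,\qquad b_i\mapsto B_i/B_0\ \ (i\leq r),\qquad
b_{r+1}\mapsto-B_{r+1}/B_0$$
embeds $T_r$ in $F((t))$, with $x_r\mapsto-1+\cdots$. This is the expansion at $Q_k$.
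Our monomials have degree at most $w=4j+1$, so $B_0^wg_S$ is a form of degree $w$ in
$A_0,B_0,\dots,B_{r+1}$. Condition (\ref{cond}) is the vanishing of its first few
coefficients. These rows have integer entries bounded by
$2^{(j+1)w}(2\sqrt n+1)^{2w}$.

To apply them, fix the exponents of $A_0$ and $B_0$, in $O(j^2)$ ways. It remains to
evaluate a multilinear polynomial in $B_1,\dots,B_{r+1}$ modulo $t^{2^{r+1}}$. Write it
as $g'+B_1g''$. Both $g'$ and $g''$ are series in $t^2$, so we have two problems of half
the size. The cost is $\Ot(2^r)$ for each of the $2^{j-r}$ sets $S$.
\end{proof}

We turn to the expansion at $P$. Put:
$$X(q)=\frac{\vartheta(q^4)}{\vartheta(q)-\vartheta(q^4)}=\frac1{2q}+\cdots,\qquad
E=\tfrac14\big(\vartheta(q^n)-\vartheta(q^{4n})\big)^2=q^{2n}+\cdots.$$
The duplication formulas for theta constants give $X(q)^2=(X(q^2)^2+1)/2X(q^2)$. So
$x_k\mapsto X(q^{2^{j-k}})$ identifies the completion of $T_j$ at $P$ with $F((q))$.
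The series $X$ is odd, so $q\mapsto-q$ is the nontrivial automorphism of
$T_j/T_{j-1}$. For $q=e^{2\pi i\tau}$, the function
$2X=\eta(8\tau)^6\eta(4\tau)^{-2}\eta(16\tau)^{-4}$ is a Hauptmodul of $\Gamma_0(16)$.
Comparing degrees, $T_j$ is the function field of $X_0(16n)$ and $P$ is the cusp
$\infty$. This holds over $\C$, and over $K$ by good reduction \cite{Elk}, \cite{KM}.

Every $\phi\in F((q))$ is uniquely a convergent combination of the monomials
$a_0^lb_S$ with $l\in\Z$. Let $[\phi]\in\cl{O}$ be the sum of the terms with $l\geq0$.

\begin{lemma}\label{LemBracket}
The element $[\phi]$ depends only on $\phi$ modulo $q$, and $\phi-[\phi]$ has pole order
less than $2nj$. The map $[\,\cdot\,]$ is defined over $\Z[1/2]$, and it is fast on
series of pole order $O(nj)$.
\end{lemma}

\begin{proof}
Monomials with $l\geq0$ do not vanish at $P$, and those with $l<0$ have pole order at
most $2nj+1-2n$. All have coefficients in $\Z[1/2]$, with a unit as leading
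coefficient. To compute $[\phi]$, split $\phi$ into even and odd parts and divide the
odd part by $b_{j+1}$. This leaves two series in $q^2$, which we treat in the same way
with $b_j$, and so on. We end with $2n$ series in $q^{2n}$ of $O(j)$ terms each, and
rewrite each of them in powers of $a_0$.
\end{proof}

The last preliminary is the method of \cite{EGGSV}, used with few right hand sides.
From now on $\kappa=\lceil n^{1/(\omega-1)}\rceil\geq\sqrt n$.

\begin{lemma}\label{LemSample}
For $s\leq6nj$ one can find $\dim L(sP)$, and $\Ot(\kappa)$ independent uniform elements
of $L(sP)$, in time $\Ot(n^2)$ and with high probability.
\end{lemma}

\begin{proof}
Pad $\m{A}_s$ to a square matrix, and work over an extension of $K$ of degree $O(j)$. By
\cite{KS}, multiplication by random triangular Toeplitz matrices makes the leading minors
nonzero up to the rank, and the rank is found in time $\Ot(n^2)$. Choose the free
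coordinates of $\kappa$ kernel vectors at random. We must then solve $\kappa$ systems
with one fast invertible matrix $\m{B}$, which we pad to a size $m\kappa=\Ot(n)$.

Let $\m{u}$ be a stack of $m$ identity matrices of size $\kappa$. Let $\m{K}$ have block
columns $\m{B}^i\m{u}$ and $\m{K}'$ have block rows $\m{u}^T\m{B}^i$, for $0\leq i<m$.
After a random diagonal scaling of $\m{B}$, both are invertible
\cite[Sections 2--4]{EGGSV}. Thus $\m{B}^{-1}=\m{K}\m{H}^{-1}\m{K}'$, where
$\m{H}=\m{K}'\m{B}\m{K}$ is block Hankel. Forming $\m{H}$, and applying $\m{K}$ and
$\m{K}'$ to $\kappa$ vectors, takes $O(m\kappa)$ products by $\m{B}$. As $\m{H}$ has
displacement rank $O(\kappa)$, its inverse is applied to $\kappa$ vectors in time
$\Ot(\kappa^{\omega-1}n)=\Ot(n^2)$ by \cite{BJMS}. Taking traces down to $K$ preserves
uniformity. Repeat a polylogarithmic number of times.
\end{proof}

\section{Hermitian bases and semigroups at every level}

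Put $\mu=\mu_j=2^{\lfloor j/2\rfloor}$ and $\nu=2^{\lceil j/2\rceil}$. Let $\sigma_j=0$
for $j\leq3$, and $\sigma_j=(\mu+\nu)/2-3$ for $j\geq4$. Define:
$$d_j=3+\sum_{i=1}^j(\mu_i+\sigma_i)=O(\sqrt n),\qquad
e_j=e_j(p)=\dim_KL(2nP)-d_j.$$
The following is our main theorem.

\begin{theorem}\label{ThMain}
(a) There is a Las Vegas algorithm that, given an odd prime $p$, a level $j$ and one
element of $\Omega$, constructs integers $c_m$ and functions $w_m$ such that
(\ref{basis}) is a Hermitian basis of $L(sP)$ for all $s$. Its expected time is:
$$\Ot\Big(n^2\,\min\big\{1+e_j,\ n^{1/(\omega-1)}\big\}^{\omega-2}\Big).$$
(b) We have $0=e_0\leq e_1\leq e_2\leq\cdots$, and $\sum_pe_j(p)\log p=O(nj^3)$. In
particular, for all but $O(nj^2)$ primes, $e_j=0$ and the time in (a) is $\Ot(n^2)$.
\end{theorem}

\begin{proof}
Part (b) is proved in Section \ref{SecOne}. For (a) we need, for each $m$, a function
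$w_m\in R$ whose pole order $nc_m+m$ is the least element of $H^j$ congruent to $m$
modulo $n$. Then (\ref{basis}) realizes each element of $H^j\cap[0,s]$ once. These least
elements are below $2g_j+n<5n$.

A proposed answer is checked in time $\Ot(n^2)$: apply $\m{A}_{5n}$, read off the pole
orders, and test whether $\sum c_m=g_j$. Since there are $g_j$ gaps, this equality holds
exactly when every $c_m$ is minimal. It is therefore enough to succeed with probability
bounded below. Find $e_j$ by Lemma \ref{LemSample}.

Suppose $e_j<\kappa$. As in \cite{NOQ}, the functions with $m$ even are those of level
$j-1$, which we compute recursively. Those with $m$ odd come from Theorem \ref{ThOdd}
below. By (b), the costs of the levels add up to the stated bound.

Suppose $e_j\geq\kappa$. For $s=\kappa,2\kappa,\dots$, until $5n$ is reached, draw
$\kappa+O(j)$ elements of $L(sP)$. With high probability they span
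$L(sP)/L((s-\kappa)P)$. Put them in echelon form, with the monomials ordered by pole
order. This takes time $\Ot(n\kappa^{\omega-1})=\Ot(n^2)$, and gives a function for each
element of $H^j\cap(s-\kappa,s]$. The total is $\Ot(n^3/\kappa)=\Ot(n^2\kappa^{\omega-2})$.
\end{proof}

To describe the semigroup, let $\chi_{-4}$ and $\chi_8$ be the characters of $\Q(i)$ and
$\Q(\sqrt2)$. For functions $U:(\Z/4\mu)^\times\to F$, $V:\Z/\mu\to F$ and
$W:\Z/\nu\to F$, put:
$$\theta_{U,V,W}=\sum_{\substack{a,b>0\\ a,b\ \mathrm{odd}}}\chi_{-4}(b)\,U(a/b)\,q^{ab}
+\sum_{\substack{a>0\ \mathrm{odd}\\ b\in\Z}}
\Big(V(b/a)\,q^{a^2+4b^2}+\chi_8(a)\,W(b/a)\,q^{a^2+2b^2}\Big).$$
Let $\Theta_j$ be the space of these series, where we require $W=0$ if $j\leq3$. Let
$\Theta^0_j=0$ if $j\leq3$. For $j\geq4$ let $\Theta^0_j$ consist of the series with
$U=0$ and:
\begin{equation}\label{cusp}
\sum_{c\ \mathrm{even}}V(c)=\sum_{c\ \mathrm{odd}}V(c)=
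\sum_{c\ \mathrm{even}}(-1)^{c/2}W(c)=\sum_{c\ \mathrm{odd}}W(c)=0.
\end{equation}
For a space $\Theta$ of power series, $\ord\Theta$ denotes the set of orders of its
nonzero elements. For our two spaces it is the set of pivot columns of a matrix of signed
lattice point counts, with $O(\sqrt n)$ rows and $n$ columns.

\begin{theorem}\label{ThSemigroup}
Let $j\geq1$ and $F=K$. Then $\dim\Theta_j=\mu_j+\sigma_j$ and
$\dim\Theta_j^0=\sigma_j$. If $e_j=0$, then:
$$H^j=2H^{j-1}\ \cup\ \{2n-t\,|\,t\in\ord\Theta_j\}\ \cup\
\{2n+t\,|\,t>0\mbox{ odd},\ t\notin\ord\Theta_j^0\}.$$
For any $p$, the semigroup $H^j$ is obtained from the right hand side by adding
$e_j-e_{j-1}$ odd numbers below $2n$ and removing as many odd numbers above $2n$.
\end{theorem}

The proof is in Section \ref{SecOne}.

\begin{corollary}
We have $\sum_m|c_m-2|<2(d_j+e_j)$. So if $e_j=0$, then $c_m=2$ for all but
$O(\sqrt n)$ values of $m$.
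\end{corollary}

\begin{proof}
The sum of $\max(2-c_m,0)$ counts $H^j\cap[0,2n)$, so it equals $d_j+e_j-1$. Moreover
$\sum(c_m-2)=g_j-2n<0$.
\end{proof}

The technical core of Theorem \ref{ThMain} is the next statement. Its proof occupies
Sections \ref{SecFirst} and \ref{SecSecond}.

\begin{theorem}\label{ThOdd}
If $e_j<\kappa$, one can find a function in $R$ of pole order $s$ for every odd
$s\in H^j\cap[0,5n]$, in total time $\Ot(n^2(1+e_j)^{\omega-2})$ and with high
probability.
\end{theorem}

\subsection{Forms of weight one}\label{SecOne}

Let $M_1\supseteq S_1$ be the spaces of complex modular forms and cusp forms of weight
one, level $16n$ and character $\chi_{-4}$. Both are stable under $q\mapsto-q$. A form is
\emph{odd} if it is an odd series in $q$.

The group $\Gamma_0(16n)$ has index $24n$, so a nonzero element of $M_1$ has $2n$ zeros.
Hence $E\in M_1$ vanishes only at $P$, and over $\C$:
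\begin{equation}\label{M1}
M_1=E\cdot L(2nP).
\end{equation}

\begin{proposition}\label{PropOne}
Over $\C$, the odd parts of $M_1$ and $S_1$ are $\Theta_j$ and $\Theta_j^0$. Over both
$\C$ and $K$, the spaces $\Theta_j$ and $\Theta_j^0$ have dimensions $\mu_j+\sigma_j$ and
$\sigma_j$.
\end{proposition}

\begin{proof}
Let $\rho$ range over the two-dimensional complex Galois representations of $\Q$ with
determinant $\chi_{-4}$ and conductor dividing $16n$. Write
$L(\rho,s)=\sum a_\rho(t)t^{-s}$ and $f_\rho=\sum_{t\ \mathrm{odd}}a_\rho(t)q^t$. By the
theory of newforms and Eisenstein series, and by \cite{DS}, the odd part of $M_1$ is
spanned by some of the $f_\rho$, and that of $S_1$ by those among them with $\rho$
irreducible. By Hecke, every reducible or dihedral $\rho$ occurs; see \cite{Serre}. We
list all $\rho$.

\emph{No exceptional image.} Projective image $A_4$ or $S_4$ would give a cubic field
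unramified outside $2$. Image $A_5$ would give such a quintic field, with square
discriminant. A prime over $2$ of ramification index $\epsilon$ has different exponent at
most $\epsilon-1+\epsilon v_2(\epsilon)$. So the cubic discriminant divides $2^3$, and
the quintic one divides $2^{11}$, hence $2^{10}$. The least absolute discriminants in
these degrees are $23$ and $1609$ \cite{Hunter}, a contradiction.

\emph{The real field.} An irreducible $\rho$ is thus induced from a character $\psi$ of
$\Q(i)$, $\Q(\sqrt{-2})$ or $\Q(\sqrt2)$. In the last case, the quotient of $\psi$ by its
conjugate is a narrow ring class character of conductor $2^k$ for some $k$. Since
$(1+\sqrt2)^m\in\Z+2^k\Z\sqrt2$ only if $2^k\mid m$, the narrow ring class number is at
most $2$. So the projective image of $\rho$ is $\mathrm{Gal}(\Q(i,\sqrt2)/\Q)$, and
$\rho$ is also induced from $\Q(i)$.

\emph{Reducible $\rho$.} These are $\psi\oplus\psi^{-1}\chi_{-4}$, with $\psi$ a character
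modulo $4\mu$. There are $\mu$ of them, and $f_\rho=\theta_{\psi,0,0}$.

\emph{The field $\Q(i)$.} The conditions on $\rho$ say that $\psi$ is defined modulo
$(1+i)^{j+2}$ and is trivial on odd integers. Each odd ideal has a unique generator
$a+2bi$ with $a>0$ odd. The ideals $(1+2ci)$, with $c\in\Z/\mu$, represent the ray
classes modulo odd integers. So $f_\rho=\theta_{0,V,0}$ with $V(c)=\psi(1+2ci)$, and these
$V$ form an orthogonal basis of the functions on $\Z/\mu$. The reducible cases are
$\psi=\phi\circ\mathrm{Norm}$ with $\phi^2=1$, that is, $V=1$ and (for $j\geq2$)
$V(c)=(-1)^c$. For $j\leq3$ there are no other $\psi$.

\emph{The field $\Q(\sqrt{-2})$.} Now $\psi$ is defined modulo $(\sqrt{-2})^{j+1}$ and
agrees with $\chi_8$ on odd integers. This is possible exactly when $j\geq4$. As before,
$f_\rho=\theta_{0,0,W}$ with $W(c)=\psi(1+c\sqrt{-2})$, and these $W$ form an orthogonal
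basis of the functions on $\Z/\nu$. The two reducible cases are $W(c)=\phi(1+2c^2)$ with
$\phi^2=\chi_8$. Such a $W$ equals $(-1)^{c/2}$ for even $c$, and a constant $\pm i$ for
odd $c$.

Conditions (\ref{cusp}) express orthogonality to the reducible cases, so the first claim
follows. For $j\geq4$ the two fields give $(\mu-2)/2$ and $(\nu-2)/2$ irreducible
representations. The class group used for $\Q(i)$ has just two real characters, so it is
cyclic. Hence exactly one $\rho$, the one from its characters of order $4$, is induced
from both fields. This gives the dimensions over $\C$.

All the characters above have $2$-power order. Their reductions at a prime over $p$
therefore still form bases of the function spaces, and of the subspaces (\ref{cusp}).
For an odd prime $\ell$, the number $a_\rho(\ell)$ is a sum of two roots of unity of
$2$-power order with product $\chi_{-4}(\ell)$, so its reduction determines it. The
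reduced $f_\rho$ are then eigenvectors of the formal Hecke operators with distinct systems
of eigenvalues, and so they are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThSemigroup} and \ref{ThMain}(b)]
The even part of $L(2sP_\infty^j)$ is $L(sP_\infty^{j-1})$. Thus the even elements of
$H^j$ form $2H^{j-1}$. At level zero $\dim L(2P)=3$. By (\ref{M1}), Proposition
\ref{PropOne} and induction, $\dim L(2nP)=d_j$ over $\C$.

If $U,V,W$ have integer values, then $J\theta_{U,V,W}/E$ has coordinates in $\Z[1/2]$ by
Lemma \ref{LemBracket}, and $\m{A}_{2n}$ kills it. Reducing modulo $p$, we get
$\Theta_j\subseteq E\cdot L(2nP)$ over $K$. Hence $2n-\ord\Theta_j\subseteq H^j$. Counting
dimensions, $H^j$ has exactly $e_j-e_{j-1}$ further odd elements below $2n$. In
particular $e_j\geq e_{j-1}$.

Let $f\in L(5nP)$ and $\theta\in\Theta_j^0$. Over $\C$, the differential
$fE\theta\,dq/q$ is regular away from $P$. By the residue theorem:
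\begin{equation}\label{orth}
\mbox{the constant term of }fE\theta\mbox{ is zero.}
\end{equation}
By Riemann-Roch, $\m{A}_{5n}$ has the same rank over $K$ as over $\C$. So its kernel over
$K$ is spanned by reductions of integer solutions. The same is true of the system
(\ref{cusp}), and hence (\ref{orth}) holds over $K$. Consequently $2n+t$ is a gap for
every $t\in\ord\Theta_j^0$.

Over $\C$ the gaps are the orders of the cusp forms of weight two. Dividing by $E$, the
gaps above $2n$ form the set $2n+\ord S_1$, and $\sigma_j$ of them are odd. Over either
field, the number of gaps above $2n$ is $g_j-2n-1+\dim L(2nP)$. Subtracting the same count
at level $j-1$, we find $\sigma_j+e_j-e_{j-1}$ odd gaps above $2n$ over $K$. This proves
Theorem \ref{ThSemigroup}.

Finally, let $\Delta$ be a nonzero minor of $\m{A}_{2n}$ of maximal size. The rank of
$\m{A}_{2n}$ drops by $e_j(p)$ modulo $p$, so $p^{e_j(p)}$ divides $\Delta$. Hadamard's
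inequality and Lemma \ref{LemSystem} give $\log|\Delta|=O(nj^3)$. If $k$ primes divide
$\Delta$, then $k!\leq|\Delta|$, and so $k=O(nj^2)$.
\end{proof}

\subsection{Functions of odd pole order: first part}\label{SecFirst}

From now on $F=K$ and $j\geq1$. Fix $h=\lfloor j/2\rfloor$ and $\alpha\in\Omega$, and put
$z=x_h-\alpha$. In this subsection we compute a matrix that produces functions with
prescribed poles at the zeros of $z$.

Each element of $\Omega$ has two successors in $\Omega$ and at most two predecessors, so
it has exactly two predecessors in $\Omega$. There are thus $n$ paths
$(\alpha_0,\dots,\alpha_j)$ in $\Omega$ with $\alpha_h=\alpha$. Since
$[T_j:K(z)]\leq n$, they give all the zeros of $z$, and these are simple and rational. Let
$\Phi$ denote the set of these places, and also their sum. Expansion in $z$ embeds $T_j$
in $K((z))^\Phi$. The function:
$$\xi=b_hz^2=a_h-\alpha b_{h+1}+\alpha^2b_h$$
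lies in $R$ and has pole order $2n$, so $(\xi)=2\Phi-2nP$. Put
$\cl{L}=L(2j\Phi)=\xi^{-j}L(2njP)$.

\begin{lemma}\label{LemEval}
On elements of $\cl{O}$ of pole order $O(nj)$, expansion at all the places of $\Phi$ to
precision $O(j)$ is fast.
\end{lemma}

\begin{proof}
Homogenize with $b_0$, divide by a power of $b_h$, and fix the exponents of $a_0$ and
$b_0$. There remains a multilinear polynomial in the ratios $b_k/b_h$. Up to a constant,
this ratio is $x_h\cdots x_{k-1}$ for $k\geq h$ and $(x_k\cdots x_{h-1})^{-1}$ for $k<h$.
The expansion of $x_k$ depends only on the part of the path between $\alpha_k$ and
$\alpha_h$. Split off the variables in the order $b_{j+1},b_j,\dots,b_h$ and then
$b_1,b_2,\dots$. Every step but $O(1)$ of them leaves two problems with half as many
coefficients and half as many paths.
\end{proof}

As $\alpha$ runs through $\Omega$, the sets $\Phi$ cover all the evaluation points, and
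$J$ does not vanish there. So the lemma also turns (\ref{basis}) into generator matrices
at quasi-linear cost per row.

\medskip

Put $M=2^{h+4}$, so that $M^4=O(n^2)$. A point of $X_0(16n)$ is a chain of $j+4$
isogenies of degree two, and each $x_k$ is the value of $X$ on four consecutive steps. The
value $\alpha$ corresponds to an elliptic curve $\cl{E}$ with a cyclic subgroup $C$ of
order $16$. Extending its chain at both ends identifies $\Phi$ with the set of pairs of
cyclic subgroups of $\cl{E}[M]$ such that:
$$C\subseteq C_1,\qquad|C_1|=M,\qquad|C_2|=2^{j-h},\qquad C_1\cap C_2=0.$$
Choose a basis of $\cl{E}[M]$, and let $G\subset\mathrm{PGL}_2(\Z/M)$ be the stabilizer of
$C$. It is a $2$-group of index $24$ and order $O(M^3)$, its exponent divides $M$, and it
acts transitively on $\Phi$.

This labelling of $\Phi$ is found in time $\Ot(M^4)$. Indeed, $\cl{E}[M]$ is defined over
an extension of degree $O(M)$, where $O(j)$ halvings give a basis. For each of the $O(M)$
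subgroups $C_1$ or $C_2$, we follow its chain of $O(j)$ isogenies of degree two and
evaluate $X$, which is a fixed algebraic function of four steps.

\begin{lemma}\label{LemStable}
The algebra $\cl{H}=\mathrm{End}_G(K^\Phi)$, acting coefficientwise on $K((z))^\Phi$,
preserves $\cl{L}$.
\end{lemma}

\begin{proof}
Regard $\Phi$ as the set of embeddings of $T_j$ in its normal closure
$\widetilde T\subset K((z))$ over $K(z)$. Galois automorphisms act linearly on the
$M$-torsion of the generic curve over $K(z)$ and fix its subgroup of order $16$. This
torsion specializes isomorphically to $\cl{E}[M]$. So $\mathrm{Gal}(\widetilde T/K(z))$
acts on $\Phi$ through $G$. A tuple $(f_Q)\in\widetilde T^\Phi$ comes from $\cl{L}$ if and
only if $\sigma f_Q=f_{\sigma Q}$ for all $\sigma$, each $f_Q$ is integral over $K[1/z]$,
and each $z^{2j}f_Q$ is a power series. A constant matrix commuting with $G$ preserves all
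three conditions.
\end{proof}

We need two known results. The irreducible characters of $\mathrm{GL}_2(\Z/M)$, and hence
those of $G$, have degree at most $3M/2$ \cite{Onn}. Over a field containing a primitive
$M$-th root of unity, the Fourier transform of the $2$-group $G$ can be set up and applied
in $\Ot(|G|)$ operations \cite{Baum}, \cite{BC}. By transposition, so can its inverse.

\begin{lemma}\label{LemGroup}
Each of the following takes time $\Ot(M^4)$.

\noindent
(a) Given a matrix $\m{B}$ over $K[G]$ with $O(j)$ rows and columns, find $\m{D}$ over
$K[G]$ with $\m{BDB}=\m{B}$.

\noindent
(b) Given $y=\sum y_gg\in K[G]$, find the $n\times n$ matrix of $y$ acting on $K^\Phi$.
\end{lemma}

\begin{proof}
(a) Adjoin the $M$-th roots of unity to $K$. This gives a field $K'$ whose degree
$\delta<M$ is a power of $2$. Let $\epsilon$ be a primitive central idempotent of $K'[G]$.
Fourier transforms and Gaussian elimination in one block give $\m{D}_\epsilon$ with
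$\m{B}\m{D}_\epsilon\m{B}=\epsilon\m{B}$, in time $\Ot(M^3\delta)$. Taking traces to $K$
and dividing by a power of $2$ replaces $\epsilon$ by the sum over its Galois orbit. The
transform of that sum shows which blocks have been covered. We treat one $\epsilon$ from
each orbit and add the results.

It remains to see that there are $\Ot(M/\delta)$ orbits. By Brauer's permutation lemma,
their number is that of the classes of $G$ under conjugation and $g\mapsto g^{p^2}$. The
generators of one cyclic subgroup fall into at most $M/\delta$ such classes. As $G$ has
index $24$, it suffices to show that $\mathrm{PGL}_2(\Z/M)$ has $O(j^2)$ conjugacy classes
of cyclic subgroups.

Every matrix modulo $M$ is a polynomial in a matrix $Y$ that is not scalar modulo $2$.
Such a $Y$ is conjugate to a companion matrix. Adding $M$ to its determinant if necessary,
we lift $Y$ to $\Z_2$ with discriminant not divisible by $8M$. The module $\Z_2^2$ is free
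of rank one over the order $\mathfrak{o}=\Z_2[Y]$, so the isomorphism class of
$\mathfrak{o}$ determines it up to conjugacy. There are eight \'etale quadratic algebras
over $\Q_2$, hence $O(j)$ such orders. The map $y\mapsto y/\bar y$ embeds
$\mathfrak{o}^\times/\Z_2^\times$ in the units of norm one of the algebra, a product of
$\Z_2$ and a finite group. So the image of $\mathfrak{o}^\times$ in
$\mathrm{PGL}_2(\Z/M)$ is abelian, with a cyclic $2$-subgroup of bounded index. It
therefore has $O(j)$ cyclic subgroups.

(b) The entries are the sums of the $y_g$ over the left cosets of the stabilizers $G_Q$,
for $Q\in\Phi$. Write $M=2^k$, and let $G(i)\subseteq G$ be the kernel of reduction modulo
$2^i$. For $i=k,\dots,0$ we tabulate the sums over the left cosets of all the groups
$G_Q\cap G(i)$. As $[G(i):G(i+1)]\leq8$, each entry is a sum of at most eight entries from
the previous stage.

The groups $G(i)$ and $G(k-i)$ commute, so $G_Q\cap G(i)$ depends only on the
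$G(k-i)$-orbit of $Q$. Two pairs $(C_1,C_2)$ with the same $2^{\max(k-i,4)}$-torsion lie
in one orbit, so there are $O(4^{k-i})$ orbits. Diagonal matrices in a basis adapted to
$(C_1,C_2)$ show that $|G_Q\cap G(i)|\geq2^{k-i-1}$. Stage $i$ thus has
$O(2^{k-i}M^3)$ entries, and the total is $O(M^4)$.
\end{proof}

Let $f$ have poles of order at most $2j$ on $\Phi$. Let $\gamma f\in(K^\Phi)^{4j+2}$ be
the list of its coefficients of $z^{-2j},\dots,z^{2j+1}$. Let $\beta$ be the projection of
such lists to the coefficients of $z^{-2j},\dots,z^{-3}$. The map $\gamma$ is injective on
$\cl{L}$. Put $N=\gamma\cl{L}$.

\begin{proposition}\label{PropS}
In time $\Ot(n^2)$ and with high probability, one can compute all the entries of a matrix
$\m{S}$ over $K$ whose image lies in $N$ and such that $\beta\m{S}\beta=\beta$ on $N$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be the averaging idempotent of one stabilizer $G_Q$. Identify $K^\Phi$
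with $K[G]\varepsilon$, so that $\cl{H}=\varepsilon K[G]\varepsilon$ acts on the right. Let
$\widetilde N=N\cdot K[G]\subseteq K[G]^{4j+2}$. By Lemma \ref{LemStable},
$\widetilde N\varepsilon=N$.

Choose $r=O(Mj)$ random elements $g_i\in G$. We claim that
$\sum_i\cl{H}g_i=\varepsilon K[G]$ with high probability. Over $K'$, this holds if in each
irreducible right module the $g_i$-translates of one nonzero $G_Q$-fixed vector $v$ span,
whenever such a $v$ exists. Let the module have dimension $d=O(M)$, and choose a basis
$vh_1,\dots,vh_d$ with $h_l\in G$. For any $g$, at least $c$ of the vectors $vh_lg$ lie
outside a given subspace of codimension $c$. Averaging, a random translate of $v$ lies
outside it with probability at least $c/d$. The expected codimension of the span of $r$
translates is then at most $d(1-1/d)^r$. A union bound proves the claim.

It follows that $\widetilde N=\sum_iNg_i$. Hence $\sum_if_ig_i$ is uniform in
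$\widetilde N$ when the $f_i\in N$ are independent and uniform. By Lemmas \ref{LemSample}
and \ref{LemEval}, we obtain $k=O(j)$ independent such sums in time
$\Ot(n^2+r|G|)=\Ot(n^2)$. They generate the right module $\widetilde N$ with high
probability. Indeed, for a simple factor of $K[G]$ consisting of $d\times d$ matrices,
this asks that a uniform matrix with at most $(4j+2)d$ rows and with $kd$ columns have
full row rank.

Let $\m{C}$ be the matrix over $K[G]$ with these sums as columns. Apply Lemma
\ref{LemGroup}(a) to $\m{B}=\beta\m{C}$, and let $\m{S}$ be left multiplication by
$\m{CD}$ on lists with entries in $K[G]\varepsilon$. Its image lies in
$\widetilde N\varepsilon=N$. Any $f\in N$ has the form $\m{C}y$, and
$\beta\m{S}\beta f=\m{BDB}y=\beta f$. Lemma \ref{LemGroup}(b), applied to the $O(j^2)$
entries of $\m{CD}$, gives the matrix of $\m{S}$ over $K$.
\end{proof}

\subsection{Functions of odd pole order: second part}\label{SecSecond}

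We now move the poles from $\Phi$ to $P$, and so prove Theorem \ref{ThOdd}. Let $\cl{P}$ be
the span of the $q^{-t}$ with $t$ odd and $0<t\leq3n$. Let $\cl{I}\subseteq\cl{P}$ consist
of the elements that are the principal part of $Ef$ for some $f\in R$. Replacing $f$ by
its odd part, we see that $2n+t\in H^j$ if and only if $\cl{I}$ has an element of pole
order $t$.

\medskip\noindent
\texttt{Step 1: a linear solution operator.}
For $\phi\in K((q))$ put $\Lambda\phi=[\xi^j\phi]/\xi^j\in T_j$. By Lemma
\ref{LemBracket}, $\Lambda\phi\equiv\phi$ modulo $q$. Away from $P$, the poles of
$\Lambda\phi$ are bounded by $2j\Phi$. By Lemmas \ref{LemBracket} and \ref{LemEval}, the
map $\gamma\Lambda$ is fast on series of pole order $O(nj)$.

The series $\xi E$ is a unit of $K[[q]]$. For $y\in\cl{P}$ define $\phi_y$,
$f'_y\in\cl{L}$ and $f_y$ by:
$$\phi_y=\Lambda\big(y/(\xi E)\big),\qquad\gamma f'_y=\m{S}\beta\gamma\phi_y,\qquad
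f_y=\xi(\phi_y-f'_y).$$
Then $Ef_y$ has principal part $y$. Also $f_y\in R$ if and only if:
$$\m{O}y:=\beta\gamma\phi_y-\beta\m{S}\beta\gamma\phi_y=0.$$
So $\ker\m{O}\subseteq\cl{I}$. Conversely, let $y$ be the principal part of $Ef$ with
$f\in R$. Then $\phi_y-f/\xi\in\cl{L}$ and $\beta\gamma(f/\xi)=0$. Hence
$\beta\gamma\phi_y\in\beta N$, and $\m{O}y=0$ by Proposition \ref{PropS}. Thus
$\cl{I}=\ker\m{O}$.

\medskip\noindent
\texttt{Step 2: its matrix.}
The differential $d(1/z)$ has double poles on $\Phi$, no other poles, and order
$2^{j-h}-1$ at $P$. For $f'\in\cl{L}$ and $i\geq1$, the residue theorem gives:
$$\mathrm{Res}_P\big(q^{-i}f'\,d(1/z)\big)=
\sum_{Q\in\Phi}\mathrm{Res}_Q\big(f'\,\Lambda(q^{-i})\,z^{-2}dz\big).$$
The right side is the scalar product of $\gamma\Lambda(q^{-i})$ with the reversed list
$\gamma f'$. So the transpose of $\gamma\Lambda$ recovers the first $O(nj)$ coefficients of
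$f'\,d(1/z)$ at $P$ from $\gamma f'$, and a division gives those of $f'$. This map is fast.

Put $\m{F}y=[Jf_y]$; it equals $Jf_y$ when $y\in\cl{I}$. Both $\m{F}$ and $\m{O}$ have the
form $\m{X}_0+\m{X}_1\m{S}\m{X}_2$ with the $\m{X}_i$ fast. Applying $\m{X}_1$ to the
columns of $\m{S}$, and then the transpose of $\m{X}_2$ to the rows, we get all the entries
of $\m{F}$ and $\m{O}$ in time $\Ot(n^2)$.

\medskip\noindent
\texttt{Step 3: pole orders above $2n$.}
By Theorem \ref{ThSemigroup}, $\cl{I}$ has codimension at most $\sigma_j+e_j$ in $\cl{P}$.
By (\ref{orth}), the coefficient vectors of the elements of $\Theta_j^0$ annihilate
$\cl{I}$. They give $\sigma_j$ independent conditions, because
$\ord\Theta_j^0\subseteq[1,2n]$.

The solutions of (\ref{cusp}) are spanned by functions $V$ or $W$ that are supported on a
pair $\{c,c+2\}$ and take values $\pm1$ there. Their series give $O(\sqrt n)$ rows. These
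rows have $O(n)$ nonzero entries in all, since each of the $O(n)$ relevant lattice points
$(a,b)$ contributes to $O(1)$ rows. Append $e_j+O(j)$ random combinations of the rows of
$\m{O}$. With high probability the resulting matrix $\m{B}$ has kernel $\cl{I}$. It has
$\Ot(\kappa)$ rows.

Order the columns by increasing $t$. Find $\m{Y}$ such that $\m{YB}$ consists of the
nonzero rows of the reduced echelon form of $\m{B}$. Let $\Gamma$ be the set of pivots, and
let $\m{F}_\Gamma$ consist of the corresponding columns of $\m{F}$. The numbers $2n+t$ with
$t\in\Gamma$ are gaps. For $t\notin\Gamma$, the element:
$$q^{-t}-\sum_{t'\in\Gamma}(\m{YB})_{t',t}\,q^{-t'}$$
lies in $\cl{I}$ and has pole order $t$. So column $t$ of
$\m{F}-(\m{F}_\Gamma\m{Y})\m{B}$ represents a function in $R$ of pole order $2n+t$.

Computing $\m{Y}$ and $\m{F}_\Gamma\m{Y}$ takes time $\Ot(n\kappa^{\omega-1})=\Ot(n^2)$.
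In the product with $\m{B}$, the sparse rows cost $\Ot(n^2)$. Forming the dense rows, and
multiplying by them, costs $\Ot(n^2(1+e_j)^{\omega-2})$.

\medskip\noindent
\texttt{Step 4: pole orders below $2n$.}
The space $\Theta_j/E$ has codimension at most $e_j$ in the odd part of $L(2nP)$. Convert
its $O(\sqrt n)$ generators by Lemma \ref{LemBracket}, and add the odd parts of $e_j+O(j)$
elements drawn by Lemma \ref{LemSample}. With high probability these functions span the
odd part. Their echelon form takes time $\Ot(n\kappa^{\omega-1})=\Ot(n^2)$, and realizes
every odd element of $H^j$ below $2n$. This completes the proof of Theorem \ref{ThOdd}.
\hfill$\square$

\subsection{The semigroup at level 10 depends on $p$}\label{SecTen}

The tables of \cite{NOQ} agree with our counts. At level eight, for instance, they show
$d_8=79$ nongaps up to $512$ and $\sigma_4+\dots+\sigma_8=31$ gaps above $512$. Those
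tables do not mention the characteristic. At level ten it matters.

\begin{proposition}
The number $1871$ belongs to $H^{10}$ for $p=7$. It is a gap for every $p\neq7$ with
$e_{10}(p)=0$, hence for all but finitely many $p$.
\end{proposition}

\begin{proof}
We have $1871=2n-177$. By Theorem \ref{ThSemigroup}, it suffices to show that
$177\in\ord\Theta_{10}$ exactly when $p=7$. Each value of $U$, $V$ or $W$ affects
exponents in a single class modulo $8$, so only the exponents $t\equiv1\pmod8$ matter.
They involve $U_k=U(9^k)$, $V_k=V(2k)$ and $W_k=W(2k)$ with $k\in\Z/16$, and we may
assume these are even in $k$. The coefficient of $q$ is $U_0+V_0+W_0$. When it vanishes,
half the coefficient of $q^t$ is as follows.
$$\begin{array}{|r|l||r|l|}\hline
9&U_1+V_0+W_1&97&U_4+V_7-W_7\\
17&U_6+V_1-W_5&105&U_2+U_3-U_1-U_4\\
25&U_5+V_5-W_0&113&U_6+V_2+W_2\\
33&U_4-U_3+W_2-W_3&121&U_7+V_0+W_5\\
41&U_5+V_3-W_6&129&U_0-U_1+W_4-W_3\\
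49&U_2-U_0&137&U_1+V_3-W_4\\
57&U_1-U_2-W_6+W_7&145&U_1+U_6+V_2+V_3\\
65&U_3+U_8+V_2+V_7&153&U_5-U_6+U_7+V_1-W_4+W_5-W_6\\
73&U_7+V_6+W_3&161&U_4-U_6\\
81&U_2-U_1+W_2-W_1&169&U_5+V_7-W_0\\
89&U_3+V_6+W_7&177&U_2-U_3+W_4-W_5\\\hline
\end{array}$$
All these expressions vanish if the unknowns depend only on the parity of $k$ and the
coefficients of $q$, $q^9$ and $q^{17}$ are zero. Subtracting such a solution, we may
assume $U_0=U_1=V_0=W_0=0$. Put $a=U_3$ and $b=W_6$. The equations for $t\leq161$ with
$t\neq153$ are then equivalent to:
\begin{gather*}
U_2=V_3=W_1=W_2=W_3=W_4=0,\qquad U_4=U_6=-V_2=a,\qquad U_5=W_7=-V_5=b,\\
U_7=-V_6=-W_5=a+b,\qquad U_8=-V_7=a-b,\qquad V_1=-2a-b.
\end{gather*}
The equation for $t=153$ becomes $b=-3a$. The entries for $t=169$ and $t=177$ are then
$-7a$ and $-3a$. The first can vanish without the second if and only if $p=7$.
\end{proof}

\end{document}
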